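\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm E}
\newcommand{\pr}{\mathrm P}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\Sum}{\sum\nolimits^*}

\title{\bf Distance colorings of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $G(n,d)$ be the random $d$-regular graph and let $t\ge2$. For every sufficiently large fixed $d$ we show that w.h.p.\ the chromatic number of the $t$th power of $G(n,d)$ is one of two explicit consecutive integers. For almost all $d$ we determine it exactly. We also prove that the strong chromatic index of $G(n,d)$ is $(1+o_d(1))d^2/(2\ln d)$ w.h.p.

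\medskip\noindent
\emph{Key words:} random regular graphs, graph powers, strong edge coloring, second moment method.
\end{abstract}

\section{Introduction}

We write $G(n,d)$ for a uniformly random $d$-regular graph on $V=\{1,\ldots,n\}$, where $dn$ is even. In the \emph{$t$th power} $G^t$ of a graph $G$, two distinct vertices are adjacent if their distance in $G$ is at most $t$. A proper coloring of $G^t$ is called a \emph{distance coloring} of $G$. The integers $d$ and $t\ge2$ do not depend on $n$, and `w.h.p.' means with probability tending to one as $n\to\infty$.

\subsection{Results}

The chromatic number of $G(n,d)$ itself is well understood. Kemkes, P\'erez-Gim\'enez and Wormald~\cite{KPGW} confined it to two explicit values, and Coja-Oghlan, Efthymiou and Hetterich~\cite{CEH} found it exactly for almost all $d$.

Much less is known about powers. Alon and Mohar~\cite{AlMo} proved that the largest value of $\chi(G^t)$ among graphs of maximum degree $d$ and large girth has order $d^t/\ln d$. Recently Frieze, Kang, Raut, Sweering and Verbeek~\cite{FKRSV} obtained the same order for binomial random graphs of average degree $\ln n\ll d\le n^{1/t-\varepsilon}$, and raised the question of the leading constant. For $G(n,d)$, to our knowledge, the leading constant has not been determined for any $t\geq2$.

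We determine $\chi(G(n,d)^t)$ up to an additive error of one. Let $(x)_j=x(x-1)\cdots(x-j+1)$ and $b_r=\sum_{j=0}^r(d-1)^{\lfloor j/2\rfloor}$. For real $x>b_t-1$ put
\[
\Phi(x)=\begin{cases}
\ln(x)_{b_t}-\frac d2\ln(x)_{b_{t-1}}&\text{if $t$ is even},\\[1mm]
\frac d2\ln(x)_{b_t}-(d-1)\ln(x)_{b_{t-1}}&\text{if $t$ is odd}.
\end{cases}
\]
We will see that $\Phi$ is increasing and has a unique zero $\kappa=\kappa_t(d)=(1+o_d(1))\,d^t/(2t\ln d)$.

\begin{theorem}\label{main}
For every $t\ge2$ there is $d_0(t)$ such that for all $d\ge d_0(t)$, w.h.p.
\[
\lceil\kappa\rceil\le\chi(G(n,d)^t)\le\left\lceil\kappa+\frac{100}{\ln d}\right\rceil.
\]
\end{theorem}

The two bounds differ by at most one, and they usually coincide.

\begin{corollary}\label{exact}
For every $t\ge2$ there is a set of integers $d$ of natural density one for which $\chi(G(n,d)^t)=\lceil\kappa_t(d)\rceil$ w.h.p.
\end{corollary}

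For instance, for almost all $d$ the chromatic number of the square of $G(n,d)$ is w.h.p.\ the least integer $k>d$ such that
\[
k(k-1)\cdots(k-d)\ge\big(k(k-1)\big)^{d/2}.
\]
For the remaining large degrees we do not decide between the two values.

Our second result concerns the \emph{strong chromatic index} $\chi'_s(G)$, the least number of induced matchings that partition $E(G)$. Mahdian~\cite{Mah} proved that $\chi_s'\le(2+o_d(1))d^2/\ln d$ for $C_4$-free graphs of maximum degree $d$. He also used random graphs to give examples that need $(\frac12+o_d(1))d^2/\ln d$ colors. Bi, Bradshaw, Dhawan and Xu~\cite{BBDX} lowered the constant $2$ to $1$, also for $K_{s,s}$-free graphs and spectral expanders. They suggest that the remaining factor of two is, on random graphs, a gap between what exists and what algorithms find. We prove that the constant for $G(n,d)$ is indeed $\frac12$.

\begin{theorem}\label{strong}
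For all sufficiently large $d$, w.h.p.
\[
\frac{d^2}{2\ln d}\le\chi'_s(G(n,d))\le\frac{d^2}{2\ln d-12\ln\ln d}.
\]
\end{theorem}

\subsection{Coloring graph powers: techniques and outline}

The upper bound in Theorem~\ref{main} is a second moment argument. For ordinary colorings, Achlioptas and Naor~\cite{AN} reduced the second moment to an optimization over doubly stochastic $k\times k$ matrices, which record how the color classes of two colorings overlap. The same optimization governs $G(n,d)$~\cite{AM,KPGW}. As observed in~\cite{CEH}, this is because the probability of given edge statistics is determined by a Kullback--Leibler divergence.

For $t\ge2$ the overlap matrix no longer suffices. One has to optimize over the joint distribution of two colorings on a whole ball of the $d$-regular tree. The objective is a difference of large entropies, and it has to be controlled to within $O(1/k)$.

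We write this objective as a sum of conditional divergences, one for each pair of vertices that must receive distinct colors. A single term can be made favorable by correlating the two vertices with their surroundings. The main new step, Lemma~\ref{info}, shows that the total gain from doing so is at most $(\ln k)^{O(1)}/d$ times the price of these correlations. We apply the lemma with three reference distributions. One yields the lower bound on the chromatic number. The other two yield bounds on the second moment in terms of the overlap matrix alone, one sharp for independent colorings and one for identical colorings. These are analyzed row by row as in~\cite{AN}, separating the rows with a dominant entry as in~\cite{CV}.

To obtain a coloring w.h.p.\ we use small subgraph conditioning~\cite{RW,Janson}, as in~\cite{KPGW,CEH}. Short cycles need separate treatment, because they change which constraints are present. We remove them and put them back afterwards, extending the surgery with marked edges from~\cite{KPGW}.

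After the preliminaries in Section~\ref{Spre}, we reduce the upper bound to two propositions in Section~\ref{Sout}. These are proved in Sections~\ref{Ssecond} and~\ref{Sssc}. Section~\ref{Slower} contains the lower bound and the proof of Corollary~\ref{exact}. Theorem~\ref{strong} needs a different second moment argument, given in Section~\ref{Sstrong}.

\subsection{Further related work}

The asymptotic value of $\chi(G(n,d))$ is due to Frieze and \L uczak~\cite{FL}; see~\cite{ACG} for later lower bounds. Independent sets in powers of sparse random graphs were studied by Atkinson and Frieze~\cite{AF}, and in the regular case by Beis, Duckworth and Zito~\cite{BDZ}. Kang and Pirot~\cite{KP} weakened the girth condition of~\cite{AlMo}. The upper bounds in~\cite{KP,FKRSV} rest on the theorem of Alon, Krivelevich and Sudakov~\cite{AKS} on sparse neighborhoods. For the strong chromatic index of binomial random graphs see~\cite{FKS}, and for a survey see~\cite{Cra}.

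The entropy functional below is a version of Bowen's $f$-invariant~\cite{Bow}. Its role in counting labelings of random graphs is known~\cite{Bow,BS,BC}. Backhausz, Bordenave and Szegedy~\cite{BBS} gave a general second moment criterion in these terms, which produces approximate labelings. Proposition~\ref{opt} is an inequality of the kind that their criterion asks for.

\section{Preliminaries}\label{Spre}

\subsection{Basics}

We fix $t$ and assume that $d$, and then $n$, are sufficiently large. The symbols $O(\cdot)$, $o(\cdot)$, $\sim$ refer to $n\to\infty$, and their constants may depend on $d$. The symbol $o_d(\cdot)$ refers to $d\to\infty$. The letter $C$ denotes positive constants that depend on $t$ only and may change from line to line.

We write $H$ for entropy, $I$ for mutual information and $D(p\|p')$ for the Kullback--Leibler divergence. Unmarked norms are Euclidean. We use two standard inequalities, valid for probability distributions $p,p'$ and any real function $f$:
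\begin{equation}\label{basic}
\|\sqrt p-\sqrt{p'}\|^2\le D(p\|p'),\qquad \E_pf\le D(p\|p')+\ln\E_{p'}e^f.
\end{equation}
Moreover, $D(p\|p')\ge-\ln p'(U)$ if $p$ is supported on $U$.

\subsection{The configuration model}

Each vertex has $d$ \emph{clones}. A \emph{configuration} is a perfect matching of the $dn$ clones, and we identify it with the multigraph that it induces on $V$. Let $\Gamma$ be a uniformly random configuration and let $\Gamma(h)$ be the partner of the clone $h$. The following facts can be found in~\cite{Wor}.

The probability that $\Gamma$ is simple is bounded away from zero, and on this event $\Gamma$ is distributed as $G(n,d)$. The numbers $\Xi_\ell$ of cycles of length $\ell\geq1$ converge to independent Poisson variables with means $\gamma_\ell=(d-1)^\ell/(2\ell)$. Cycles of bounded length are vertex-disjoint w.h.p.

\subsection{Processes on the regular tree}\label{Stree}

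Let $\T$ be the $d$-regular tree. An \emph{$r$-ball} is the set of vertices within distance $r/2$ of a center, which is a vertex if $r$ is even and the midpoint of an edge if $r$ is odd. It has $b_r$ vertices. A $(-1)$-ball is empty. Put
\[
b=b_t,\qquad d_r=\begin{cases}d&r\text{ even},\\2&r\text{ odd},\end{cases}\qquad w_r=d/d_r.
\]
For $r\ge1$, an $r$-ball consists of its \emph{core}, the concentric $(r-2)$-ball, and $d_r$ \emph{branches}, one in each direction from the center. The core together with one branch is an $(r-1)$-ball. Each branch has $m_r$ vertices, where $m_1=1$ and $m_{r+1}=(d_r-1)m_r$.

Fix an $r$-ball and list the vertices outside its core, branch by branch. A \emph{pair of level $r$} is a pair $(u,v)$ of listed vertices with $v$ in an earlier branch than $u$. Its \emph{separator} $S=S(u,v)$ consists of the core, the vertices listed before $v$, and the vertices of the branch of $u$ listed before $u$. We write
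\[
\Sum=\sum_{r=1}^tw_r\sum_{(u,v)\text{ of level }r},\qquad N=\Sum1=\frac d2\sum_{r=1}^t(d-1)^{r-1}.
\]

Let $g$ be an automorphism-invariant function on finite vertex sets with $g(\emptyset)=0$. Write $g_r$ for its value on an $r$-ball and $g(u|S)=g(S+u)-g(S)$. Telescoping first in $v$ and then in $u$ gives
\begin{equation}\label{tele}
\sum_{(u,v)\text{ of level }r}\big[g(u|S+v)-g(u|S)\big]=g_r-g_{r-2}-d_r(g_{r-1}-g_{r-2}).
\end{equation}

A \emph{process} is an automorphism-invariant law $\lambda$ of a labeling $(X_v)_{v\in\T}$ with values in a finite alphabet. The processes over a given alphabet form a compact set in the weak topology. Let $h_r$ be the entropy of the labels on an $r$-ball and define the continuous functionals
\[
F_r(\lambda)=w_rh_r-(d-w_{r-1})h_{r-1},\qquad F(\lambda)=F_{2t}(\lambda)=h_{2t}-\frac d2h_{2t-1}.
\]
Then $F_0=h_0$. By~\eqref{tele}, $F_{r-1}-F_r$ is $w_r$ times the sum of $I(X_u;X_v|X_S)$ over the pairs of level $r$. It vanishes if and only if the branches of an $r$-ball are independent given the core. In particular,
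\begin{equation}\label{Fsum}
F(\lambda)\le F_t(\lambda)=h_0-\Sum I(X_u;X_v|X_S).
\end{equation}
The same computation with $g(U)=\ln(x)_{|U|}$ yields
\begin{equation}\label{Phisum}
\Phi(x)=\ln x+\Sum\ln\Big(1-\frac1{x-|S|}\Big).
\end{equation}
The largest separator has size $b-2$. Hence $\Phi$ increases from $-\infty$ to $\infty$ on $(b-1,\infty)$, and $\Phi'(x)\ge N/x^2$. We have $N=(\frac12+o_d(1))d^t$ and $b\le Cd^{t/2}$, and $|\Phi(x)-\ln x+N/x|\le CNb/x^2$ for $x\ge2b$. This gives the stated asymptotics of $\kappa$.

Up to the end of Section~\ref{Slower}, $k$ is an integer with $|k-\kappa|\le2$, and $L=\ln k$. Then
\begin{equation}\label{sizes}
N/k=L+o_d(1),\qquad b^2\le CkL,\qquad L=(t+o_d(1))\ln d.
\end{equation}

Order the vertices of $\T$ by distance from a center $o$. If $u,v$ precede $w$ and are within distance $t$ of $w$, then they are within distance $t$ of each other. This follows from the four-point inequality for trees,
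\[
\mathrm{dist}(u,v)+\mathrm{dist}(w,o)\le\max\{\mathrm{dist}(u,w)+\mathrm{dist}(v,o),\ \mathrm{dist}(v,w)+\mathrm{dist}(u,o)\}.
\]
So when we build a distance coloring with $k$ colors in this order, the number of colors forbidden at $w$ is less than $b$ and does not depend on the earlier choices. The uniform distributions on the distance colorings of balls are therefore consistent, and they define a process $\mu$. Under $\mu$ the coloring of a $t$-ball is a uniform injection. For $r>t$ the branches of an $r$-ball are independent given the core. Thus $F(\mu)=F_t(\mu)=\Phi(k)$.

\subsection{Counting labelings}\label{Scount}

A labeling of the vertices of a configuration lifts to the universal cover $\T$. If we map a root of $\T$ to a uniformly random vertex and assign edges to clones uniformly at each step, the lift is a process. We call it \emph{the process of the labeling}.

A \emph{cone} is an isomorphism class $c$ of labelings of the rooted $(d-1)$-ary tree of depth $t-1$. Let $|c|$ be the number of labelings in the class. The $(2t-1)$-ball around a directed edge consists of a cone $c$ at the tail and a cone $c'$ at the head. We call $s=(c,c')$ the \emph{state} of the directed edge, or of the corresponding clone, and put $\bar s=(c',c)$.

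For a process $\lambda$ let $q$ be the law of one state, and let $\alpha$ be the joint law of the $d$ states leaving a vertex. An \emph{assignment} $x$ gives each clone $h$ a state $x_h$ with $q(x_h)>0$, and $x_v$ denotes the $d$-tuple of states at $v$. The assignment is \emph{consistent} if $x_{\Gamma(h)}=\bar x_h$ for all $h$. Its \emph{weight} is
\begin{equation}\label{weight}
W(x)=\prod_{v\in V}\alpha(x_v)\prod_hq(x_h)^{-1/2}.
\end{equation}

Let $n_s$ be the number of clones in state $s$. Call $x$ \emph{balanced} if $n_s=n_{\bar s}$ for all $s$ and $n_s$ is even whenever $s=\bar s$. Only balanced assignments can be consistent. For these, Stirling's formula gives
\begin{equation}\label{match}
\pr[x\text{ is consistent}]=\frac{\prod_{\{s,\bar s\}:s\ne\bar s}n_s!\prod_{s=\bar s}(n_s-1)!!}{(dn-1)!!}=n^{O(1)}\prod_s\Big(\frac{n_s}{dn}\Big)^{n_s/2}.
\end{equation}

Suppose that $x$ consists of the states of a labeling. Then $q(c,c')$ is $|c||c'|$ times the $\lambda$-probability of any one labeling of a $(2t-1)$-ball in this state. Similarly, $\alpha(x_v)$ is the probability of one labeling of a $2t$-ball times the product of $|c'|$ over the $d$ head cones. These factors cancel in~\eqref{weight}, so that
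\begin{equation}\label{cancel}
W(x)=\frac{\prod_{v}\lambda(\text{lifted labeling of the $2t$-ball at }v)}{\prod_{\text{edges }e}\lambda(\text{lifted labeling of the $(2t-1)$-ball at }e)}.
\end{equation}

\begin{lemma}\label{count}
For any set $\mathcal K$ of processes over a fixed alphabet, the expected number of labelings of $\Gamma$ whose process lies in $\mathcal K$ is at most $n^{O(1)}\exp(n\sup_{\mathcal K}F)$.
\end{lemma}
\begin{proof}
The process of a labeling has one of $n^{O(1)}$ possible marginals on a $2t$-ball. Fix one that belongs to some $\lambda\in\mathcal K$, and define $W$ from $\lambda$. A labeling with this marginal has $n_s=dnq(s)$, and by~\eqref{cancel} its weight is $e^{-nF(\lambda)}$. By~\eqref{match}, and since $\sum_x\prod_v\alpha(x_v)=1$, the consistent assignments with these counts have expected total weight at most $n^{O(1)}$.
\end{proof}

\subsection{Small subgraph conditioning}

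We need the following consequence of Janson's theorem~\cite[Theorem~1]{Janson}, which identifies the limit law of $Z/\E Z$ jointly with the cycle counts.

\begin{theorem}\label{ssc}
Let $Z=Z(\Gamma)\ge0$ satisfy $\E Z>0$, and let $\delta_\ell\ge-1$ satisfy $\sum_\ell\gamma_\ell\delta_\ell^2<\infty$. Suppose that
\begin{enumerate}
\item[i.] $\E[Z\prod_\ell(\Xi_\ell)_{j_\ell}]/\E Z\to\prod_\ell(\gamma_\ell(1+\delta_\ell))^{j_\ell}$ for every finite sequence of integers $j_\ell\ge0$;
\item[ii.] $\E[Z^2]\sim(\E Z)^2\exp(\sum_\ell\gamma_\ell\delta_\ell^2)$.
\end{enumerate}
If $\delta_\ell>-1$ for all $\ell>\ell_0$, then
\[
\lim_{\varepsilon\to0}\limsup_{n\to\infty}\pr[\Xi_1=\cdots=\Xi_{\ell_0}=0,\ Z<\varepsilon\E Z]=0.
\]
\end{theorem}

\section{The upper bound: outline}\label{Sout}

\emph{In Sections~\ref{Sout}--\ref{Sssc} we let $k=\lceil\kappa+100/\ln d\rceil$.}

\medskip\noindent
Since $\Phi'(x)\ge N/x^2$ and $t\ge2$, \eqref{sizes} gives
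\begin{equation}\label{slack}
\Phi(k)\ge(100t-o_d(1))/k>e^5/k.
\end{equation}
This small surplus of entropy is enough to make independent pairs of colorings dominate the second moment. In Section~\ref{Ssecond} we prove

\begin{proposition}\label{opt}
Let $\lambda$ be a process with labels $X_v=(\sigma_v,\tau_v)\in[k]^2$ such that the laws of $\sigma$ and of $\tau$ both agree with $\mu$ on $t$-balls. Then $F(\lambda)<2\Phi(k)$, unless $\lambda$ agrees with $\mu\otimes\mu$ on $2t$-balls.
\end{proposition}

Call a map $V\to[k]$ a \emph{covering coloring} of $\Gamma$ if its lift is a distance coloring of $\T$. A covering coloring is a distance coloring. Let $\cS$ be the set of states that occur under $\mu$. In Section~\ref{Sssc} we deduce from Proposition~\ref{opt} that covering colorings exist, even with prescribed states at a few random places.

\begin{proposition}\label{pin}
There is $\ell_0\geq2$ such that the following holds for every fixed $m\ge0$. Choose clones $h_1,\ldots,h_m$ uniformly, independently of each other and of $\Gamma$. Then w.h.p.\ either $\Gamma$ has a cycle of length at most $\ell_0$, or for all $s_1,\ldots,s_m\in\cS$ it has a covering coloring in which each $h_i$ has state $s_i$.
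\end{proposition}

\begin{proof}[Proof of the upper bound in Theorem~\ref{main} (assuming Proposition~\ref{pin})]
Call a cycle short if its length is at most $\ell_0$. The number of short cycles is bounded in probability, they are disjoint w.h.p., and we only need to color simple configurations. For a fixed list of lengths between $3$ and $\ell_0$, the expected number of collections of disjoint cycles with these lengths is $O(1)$. So fix a set $\mathcal C$ of pairs of clones that forms such a collection. It suffices to show that, given $\mathcal C\subset\Gamma$, w.h.p.\ either $\Gamma$ has another short cycle or it has a distance coloring with $k$ colors.

Let $U$ be the vertex set of $\mathcal C$, with one further vertex added if this is needed to make $d|U|$ even. An even number of clones of $U$ are not used by $\mathcal C$. Group them into pairs $(a_i,a_i')$, $i\le m$. W.h.p.\ all of them are matched outside $U$. In that case delete $U$ and match $h_i=\Gamma(a_i)$ with $\Gamma(a_i')$.

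The result is a uniform configuration $\Gamma'$ on $V\setminus U$, with uniformly random marked clones $h_i$ on distinct edges. W.h.p.\ the marked edges are further than any fixed distance from each other and from all cycles of bounded length. In particular, if $\Gamma$ has no other short cycle, then $\Gamma'$ has none, and we may assume the conclusion of Proposition~\ref{pin} for $\Gamma'$.

The edges of $\Gamma$ with an endpoint within distance $t-1$ of $U$ form a graph $U^+$. It consists of the cycles and of disjoint $(d-1)$-ary trees of depth $t-1$, one attached at each $a_i$ and each $a_i'$. We find a distance coloring of $U^+$ in which, for every $i$, the trees at $a_i$ and $a_i'$ use disjoint sets of colors.

To do so, color greedily in order of distance from $U$. A path of length at most $t$ from a vertex to an earlier one takes at most $t/2$ steps away from $U$. Hence at most $Cd^{t/2}+d^{t-1}<k$ colors are forbidden at each step, where the second term accounts for the partner tree.

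The two trees at $a_i,a_i'$ now form a state $s_i\in\cS$. Take a covering coloring of $\Gamma'$ with these states. After applying automorphisms of the trees, it agrees with our coloring of $U^+$, so together they color $\Gamma$. A path of length at most $t$ in $\Gamma$ lies in $U^+$ if it meets $U$, and in $\Gamma'$ otherwise. In both cases its endpoints have distinct colors.
\end{proof}

\section{The second moment}\label{Ssecond}

\emph{In this section $\lambda$ is as in Proposition~\ref{opt}, except in Section~\ref{Sinfo}, which is more general. We let $\eta=L^{-2}$.}

\subsection{Outline}

Let $\pi$ be the law of $X_v$. The overlap matrix $\rho=k\pi$ is doubly stochastic. Denote its rows by $\rho_i$ and put
\[
D_i=L-H(\rho_i),\qquad\bar D=\frac1k\sum_iD_i=2L-H(\pi),\qquad\omega=\frac1k\sum_i\|\rho_i\|^2=k\|\pi\|^2.
\]
The following two bounds are proved in Sections~\ref{Sflat} and~\ref{Sdiag}.

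\begin{proposition}\label{flat}
We have
\[
F_t(\lambda)-2\Phi(k)\le-(1-\eta)\bar D+(1+3\eta)\frac Nk\Big(\omega-\frac1k\Big).
\]
If $\bar D=0$ and $F_t(\lambda)=2\Phi(k)$, then $\lambda$ agrees with $\mu\otimes\mu$ on $t$-balls.
\end{proposition}

\begin{proposition}\label{diag}
We have $F_t(\lambda)-\Phi(k)\le L-\bar D-(1-3\eta)\frac Nk(1-\omega)$.
\end{proposition}

Call a row \emph{hard} if it has an entry $1-\varepsilon_i>0.9$, and \emph{soft} otherwise.

\begin{lemma}\label{rows}
A soft row satisfies $D_i\ge1.1L(\|\rho_i\|^2-1/k)$. A hard row satisfies
\[
H(\rho_i)-(L-1)(1-\|\rho_i\|^2)\le e^5/k-\varepsilon_i.
\]
\end{lemma}
\begin{proof}
For a soft row it suffices to show that $a\ln(ka)-a+1/k\ge1.1L(a-1/k)^2$ for $0\le a\le0.9$. If $a\le1/(3L)$ this follows from Taylor's formula at $1/k$, because the second derivative of the left side is $1/a\geq3L$. Otherwise the left side is at least $a(L-\ln(3L)-1)\ge0.99La\ge1.1La^2$.

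For a hard row with $\varepsilon=\varepsilon_i$ we have $H(\rho_i)\le\varepsilon\ln(ek/\varepsilon)$ and $1-\|\rho_i\|^2\ge2\varepsilon(1-\varepsilon)$. Hence
\[
H(\rho_i)-(L-1)(1-\|\rho_i\|^2)+\varepsilon\le\varepsilon\big(4+2\varepsilon L-\ln(\varepsilon k)\big).
\]
This is negative for $1/L<\varepsilon<0.1$. For $\varepsilon\le1/L$ it is at most $\varepsilon(6-\ln(\varepsilon k))\le e^5/k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{opt} (assuming Propositions~\ref{flat} and~\ref{diag})]
By~\eqref{sizes} there is $\delta=o_d(1)$ such that $|(1\pm3\eta)N/k-L|\le\delta$. Let $sk$ be the number of hard rows, and put
\[
\bar\varepsilon=\frac1k\sum_{i\text{ hard}}\varepsilon_i,\qquad D'=\frac1k\sum_{i\text{ soft}}D_i.
\]
The dominant entries occupy a set $K$ of $sk$ columns, and the soft rows have total mass at most $k\bar\varepsilon$ in these columns. Applying~\eqref{basic} with $f=-\mathbf 1_K$ gives $D_i\ge0.6s-\rho_i(K)$. Therefore
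\begin{equation}\label{columns}
D'\ge0.6s(1-s)-\bar\varepsilon.
\end{equation}

\emph{Case 1: $s\ge1/2$.} By Lemma~\ref{rows}, a soft row satisfies
\[
H(\rho_i)-(L-\delta)(1-\|\rho_i\|^2)\le-D_i/11+\delta+L/k.
\]
We average this and the bound for hard rows. Proposition~\ref{diag} and~\eqref{columns} then yield
\[
F_t(\lambda)-\Phi(k)\le\frac{e^5}k-\bar\varepsilon+(1-s)\Big(\delta+\frac Lk\Big)-\frac{0.3(1-s)-\bar\varepsilon}{11}\le\frac{e^5}k.
\]
By~\eqref{slack}, $F(\lambda)\le F_t(\lambda)<2\Phi(k)$.

\emph{Case 2: $s<1/2$.} Since $\bar\varepsilon\le0.1s$, \eqref{columns} gives $D'\ge s/5$. Hence $\bar D\le sL+D'\le(5L+1)D'$. A hard row satisfies $L\|\rho_i\|^2\le D_i+e^5/k$ by Lemma~\ref{rows}. Consequently,
\[
L\Big(\omega-\frac1k\Big)\le\bar D-\frac{D'}{11}+\frac{e^5s}k\le\bar D-\frac{D'}{12}\le\Big(1-\frac1{61L}\Big)\bar D.
\]
Both $\eta$ and $\delta/L$ are $o_d(1/L)$. So Proposition~\ref{flat} gives $F_t(\lambda)\le2\Phi(k)-\bar D/(70L)$.

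Suppose now that $F(\lambda)\ge2\Phi(k)$. Then $\bar D=0$ and $F(\lambda)=F_t(\lambda)=2\Phi(k)$, so $\lambda$ agrees with $\mu\otimes\mu$ on $t$-balls. For $t<r\le2t$, the branches of an $r$-ball are independent given the core under both processes. By induction on $r$, the two processes agree on $2t$-balls.
\end{proof}

\subsection{The price of correlations}\label{Sinfo}

Let $\lambda,\nu$ be any two processes such that $g(U)=D(\lambda_U\|\nu_U)$ is finite on $t$-balls, where $\lambda_U$ is the marginal on $U$. For a pair $(u,v)$ of level at most $t$ put
\[
J(u,v)=g(u|S+v)-g(u|S)=g(v|S+u)-g(v|S),\qquad A=\Sum\max\{J,0\}.
\]

\begin{lemma}\label{info}
We have $\Sum[g(u|S)+g(v|S)-2g_0]\le4NA/d$ and $g_t\le b(g_0+2A/d)$.
\end{lemma}
\begin{proof}
Let $A_r$ be the contribution of level $r$ to $A$, and let $e_r=(g_{r-1}-g_{r-2})/m_r$. Then $e_1=g_0$. By~\eqref{tele} and the recursion for $m_r$,
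\[
e_{r+1}-e_r=\frac1{m_{r+1}}\sum_{\text{level }r}J\le\frac{A_r}{w_rm_{r+1}}\le\frac{2A_r}d.
\]
Thus $e_r\le g_0+\frac2d\sum_{j<r}A_j$. The second assertion follows because $g_t=\sum_{r=1}^{t+1}m_re_r$ and $b=\sum_{r=1}^{t+1}m_r$.

Now fix a level $r$. For a listed vertex $w$ let $g^\circ(w)=g(w|S^\circ)$, where $S^\circ$ consists of the core and the earlier vertices in the branch of $w$. Let $a(w)$ be the sum of $\max\{J,0\}$ over the pairs of level $r$ that contain $w$. For a pair $(u,v)$, telescoping gives
\[
g(u|S)=g^\circ(u)+\sum_{v'}J(u,v'),\qquad g(v|S)=g^\circ(v)+\sum_{v''}J(v,v'')+\sum_{u'}J(u',v).
\]
Here $v'$ ranges over the vertices listed before $v$, $v''$ over the branches before that of $v$, and $u'$ over the vertices before $u$ in its branch. So $g(w|S)\le g^\circ(w)+a(w)$ for both $w=u$ and $w=v$.

Every listed vertex lies in the same number of pairs. The average of $g^\circ$ over the listed vertices is $e_r$, and that of $a$ is $2A_r/(w_rd_rm_r)\le2A_r/d$. Hence the average of $g(u|S)+g(v|S)$ over the pairs of level $r$ is at most $2g_0+4A/d$.
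\end{proof}

All three applications of the lemma use the following notation. The labels are colors or pairs of colors, and two labels \emph{clash} if they agree in some coordinate. Under $\lambda$, the labels of two vertices in a $t$-ball never clash.

Fix a pair $(u,v)$ and let $k'=k-|S|$. Let $p,p'$ be the laws of $X_u,X_v$ given $X_S$. Let $Q(p,p')$ be the probability that independent samples from $p$ and $p'$ clash. Since $X_u$ and $X_v$ do not clash, $I(X_u;X_v|X_S)\ge-\E\ln(1-Q(p,p'))$. In each application we will have $J=I(X_u;X_v|X_S)+\ln(1-Q_0)$ for a number $0<Q_0\le3/k$. As $-\ln z\ge1-z$, it follows that
\begin{equation}\label{JQ}
J\ge\frac{\E Q(p,p')-Q_0}{1-Q_0}.
\end{equation}

We will compare $p$ and $p'$ with a distribution $\pi_S$ that depends on $X_S$. Put
\[
y=D(p\|\pi_S)+D(p'\|\pi_S),\qquad Y=\E y,\qquad\beta=\sum_a\sqrt{p(a)p'(a)}.
\]
By~\eqref{basic} and the triangle inequality, $2-2\beta=\|\sqrt p-\sqrt{p'}\|^2\le2y$. So $\beta^2\ge1-2y$. The laws $p_1,p_1'$ of the first coordinate live on the same $k'$ colors, and passing to marginals does not decrease $\beta$. By Cauchy--Schwarz,
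\begin{equation}\label{onecolor}
\sum_ip_1(i)p_1'(i)\ge\frac{\beta^2}{k'}\ge\frac{1-2y}{k'}.
\end{equation}

\subsection{Proof of Proposition~\ref{flat}}\label{Sflat}

Take $\nu=\mu\otimes\mu$. On subsets of a $t$-ball, $g(U)=2\ln(k)_{|U|}-H(X_U)$. Hence $g_0=\bar D$ and $Q_0=2/k'-1/k'^2$. By~\eqref{Fsum} and~\eqref{Phisum},
\begin{equation}\label{flatid}
F_t(\lambda)-2\Phi(k)=-\bar D-\Sum J.
\end{equation}
Let $\Omega_S=([k]\setminus\sigma(S))\times([k]\setminus\tau(S))$, and let $\pi_S$ be $\pi$ conditioned on $\Omega_S$. The marginals of $\pi$ are uniform. So $\pi(\Omega_S)\ge1-2b/k$, and all entries of $\pi_S$ are at most $2/k$. Put
\[
z=\|\pi-k^{-2}\|^2=(\omega-1/k)/k.
\]
Since the entries of $\pi$ are at most $1/k$, \eqref{basic} gives $z\le4\bar D/k$.

\begin{lemma}\label{clash}
We have $Q(p,p')\ge Q_0-(1+2\eta)z-Cy/(\eta k)$.
\end{lemma}
\begin{proof}
If $\beta=0$, then $y\ge1$ and the claim is trivial. Otherwise let $\xi=\sqrt{pp'}/\beta$, a distribution on $\Omega_S$. Clashing is a symmetric relation, so the AM--GM inequality gives $Q(p,p')\ge\beta^2Q(\xi,\xi)$.

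The vector $(pp')^{1/4}$ lies entrywise between $\sqrt p$ and $\sqrt{p'}$. Hence its squared distance from $\sqrt{\pi_S}$ is at most $y$. Normalizing a vector at most doubles its distance from a unit vector, so
\begin{equation}\label{hell}
\|\sqrt\xi-\sqrt{\pi_S}\|^2\le4y.
\end{equation}

Let $\xi_1,\xi_2$ be the marginals of $\xi$. Taking norms over $\Omega_S$ and its two factors, we have
\[
Q(\xi,\xi)=\|\xi_1\|^2+\|\xi_2\|^2-\|\xi\|^2=Q_0+\|\xi_1-1/k'\|^2+\|\xi_2-1/k'\|^2-\|\xi-1/k'^2\|^2.
\]
The entries of $\xi$ that exceed $4/k'$ contribute at most
\[
\sum_{i:\xi_1(i)>4/k'}\xi_1(i)^2\le2\|\xi_1-1/k'\|^2
\]
to $\|\xi-1/k'^2\|^2$. Likewise they contribute at most $2\|\xi_2-1/k'\|^2$. So they are paid for by the two positive terms.

On the other entries, $(\xi-\pi_S)^2\le\frac Ck(\sqrt\xi-\sqrt{\pi_S})^2$. By~\eqref{hell}, these entries contribute at most
\[
(1+\eta)\|\pi_S-1/k'^2\|^2+(1+1/\eta)Cy/k.
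\]
The constant vector closest to $\pi_S$ is $1/k'^2$, whence $\|\pi_S-1/k'^2\|^2\le z/\pi(\Omega_S)^2\le(1+Cb/k)z$. This proves the claimed bound for $Q(\xi,\xi)$. As $1-2y\le\beta^2\leq1$, multiplying by $\beta^2$ costs at most a further $2yQ_0$.
\end{proof}

\begin{lemma}\label{Ybound}
We have $\Sum Y\le4NA/d+4Nk^{-1/5}(\bar D+A)$.
\end{lemma}
\begin{proof}
Write $\pi(\Omega_S)=(k'/k)^2+B$, where $B=\sum_{i\in\sigma(S),\,j\in\tau(S)}(\pi_{ij}-k^{-2})$. Then
\begin{align*}
\E D(p\|\pi_S)&=H(\pi)-H(X_u|X_S)+\E\ln\pi(\Omega_S)\\
&=g(u|S)-g_0+\E\ln\big(1+(k/k')^2B\big)\le g(u|S)-g_0+(k/k')^2\E B,
\end{align*}
and similarly for $p'$. By Lemma~\ref{info}, it remains to show that $\E B\le k^{-1/5}(\bar D+A)$.

Under $\nu$ the sets $\sigma(S)$ and $\tau(S)$ are independent and uniform. Given $\tau(S)$, the function $\phi(i)=\sum_{j\in\tau(S)}(\pi_{ij}-k^{-2})$ has mean zero and satisfies $|\phi|\le1/k$ and $\|\phi\|^2\le bz$. Let $\theta=k^{3/4}$. Exponential moments of a sum sampled without replacement are at most those for sampling with replacement~\cite[Theorem~4]{Hoe}. Hence
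\[
\E_\nu\big[e^{\theta B}\,\big|\,\tau(S)\big]\le\big(1+\theta^2\|\phi\|^2/k\big)^{|S|}\le\exp(\theta^2b^2z/k).
\]
Moreover, $g(S)\le g_t$ because $S$ lies in a $t$-ball. Thus~\eqref{basic}, Lemma~\ref{info} and~\eqref{sizes} give
\[
\E B\le\frac b\theta\Big(\bar D+\frac{2A}d\Big)+\frac{4\theta b^2}{k^2}\bar D\le CLk^{-1/4}(\bar D+A).\qedhere
\]
\end{proof}

By~\eqref{JQ} and Lemma~\ref{clash}, every pair satisfies $J\ge-(1+3\eta)z-CY/(\eta k)$. We sum the negative parts of $J$ and use Lemma~\ref{Ybound}:
\begin{align*}
A-\Sum J&\le(1+3\eta)Nz+CL^3\big(A/d+k^{-1/5}(\bar D+A)\big)\\
&\le(1+3\eta)Nz+\eta\bar D+A/2.
\end{align*}
Together with~\eqref{flatid}, this proves the inequality in Proposition~\ref{flat} with an additional term $-A/2$ on the right. If $\bar D=0$ and $F_t(\lambda)=2\Phi(k)$, then $z=0$ and therefore $A=0$. Lemma~\ref{info} now gives $g_t=0$, which is the second assertion.\qed

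\subsection{Proof of Proposition~\ref{diag}}\label{Sdiag}

This time let $\nu$ be the following process. Draw $\sigma$ from $\mu$, and then draw the $\tau_v$ independently from the rows $\rho_{\sigma_v}$. On subsets of a $t$-ball,
\[
g(U)=\ln(k)_{|U|}+|U|(L-\bar D)-H(X_U).
\]
Thus $g_0=0$, $Q_0=1/k'$ and $F_t(\lambda)-\Phi(k)=L-\bar D-\Sum J$.

Let $\pi_S$ be $\pi$ conditioned on the first coordinate avoiding $\sigma(S)$. This is the law of $X_u$, and of $X_v$, given $X_S$ under $\nu$. So $Y=g(u|S)+g(v|S)$, and Lemma~\ref{info} gives $\Sum Y\le4NA/d$.

Write $Q=Q_1+Q_2$, where $Q_1$ is the probability that the first coordinates agree, and $Q_2$ is the probability that only the second coordinates agree. The term $Q_1$ is bounded by~\eqref{onecolor}.

To bound $Q_2$, write $\min\{p,(1-\eta)\pi_S\}=(1-\eta)\pi_S-\zeta$, and define $\zeta'$ from $p'$ in the same way. Wherever $\zeta>0$ we have $\zeta\le\pi_S\le4\eta^{-2}(\sqrt p-\sqrt{\pi_S})^2$. Hence $\|\zeta\|_1+\|\zeta'\|_1\le4y/\eta^2$. The form $Q_2$ is bilinear with non-negative coefficients, and the second marginal of $\pi_S$ is at most $1/k'$. Therefore
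\[
Q_2(p,p')\ge(1-\eta)^2Q_2(\pi_S,\pi_S)-4y/(\eta^2k').
\]
Since $\sigma(S)$ is a uniformly random set of its size,
\[
\E Q_2(\pi_S,\pi_S)=\frac{k^2}{k'^2}\cdot\frac{k'(k'-1)}{k(k-1)}\,Q_2(\pi,\pi)\ge\Big(1-\frac1{k'}\Big)\frac{1-\omega}k.
\]

Now~\eqref{JQ} gives $J\ge(1-2\eta)(1-\omega)/k-CY/(\eta^2k)$. The error terms sum to at most $CL^5A/d\le\eta A$. Summing this bound, and separately summing the negative parts of $J$, we obtain
\[
\Sum J\ge(1-2\eta)\frac Nk(1-\omega)-\eta A\qquad\text{and}\qquad\Sum J\ge(1-\eta)A.
\]
Averaging these with weights $1-\eta$ and $\eta$ yields $\Sum J\ge(1-3\eta)\frac Nk(1-\omega)$, as required.\qed

\section{From moments to colorings}\label{Sssc}

\subsection{Outline}

To prove Proposition~\ref{pin} we need the ratio of the moments up to a factor $1+o(1)$. This is easiest in a general setting.

A \emph{model} is a finite set of states with an involution $s\mapsto\bar s$, together with an exchangeable law $\alpha$ of $d$ states $(s_1,\ldots,s_d)$. We require that its marginal $q$ satisfies $q(s)=q(\bar s)>0$. Assignments and their weights are defined as in Section~\ref{Scount}. The \emph{square} of the model is the model $\alpha\otimes\alpha$ on pairs of states.

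Let $\cH$ be the space of mean-zero functions in $L^2(q)$. In this section norms and inner products are those of $\cH$. Define operators on $\cH$ by
\[
Mf(s)=\E_\alpha[f(s_2)\,|\,s_1=s],\qquad Rf(s)=f(\bar s),\qquad P=RM,\qquad\Lambda=\mathrm{Id}+(d-1)M.
\]
The \emph{fluctuation} $y=y(x)\in\cH$ of an assignment is defined by $\langle f,y\rangle=(dn)^{-1/2}\sum_hf(x_h)$ for $f\in\cH$. If the $x_v$ are independent with law $\alpha$, then $y$ has covariance $\Lambda$. Our random variable is
\[
Z=\sum_{x\text{ consistent},\ \|y(x)\|\le1}W(x).
\]
Then $Z^2$ is a sum of weights of assignments $(x,x')$ of the square. Let $Z^{(2)}_\delta$ be the part of this sum with $\|y(x,x')\|\le\delta\sqrt n$.

Let $\Theta$ be the compact group of functions $\theta$ from the states to $\mathbb R/2\pi\mathbb Z$ with $\theta(\bar s)=-\theta(s)$. Call the model \emph{aperiodic} if the only $\theta\in\Theta$ for which $\sum_j\theta(s_j)$ is constant on the support of $\alpha$ are the constants $0$ and $\pi$.

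\begin{proposition}\label{moments}
Suppose that a model and its square are aperiodic, and that $P$ has spectral radius less than $(d-1)^{-1/2}$. Let $\delta_\ell=\operatorname{tr}P^\ell$. Then $\E Z\ge n^{-O(1)}$, condition~i.\ of Theorem~\ref{ssc} holds, and for all small enough $\delta>0$,
\[
\frac{\E Z_\delta^{(2)}}{(\E Z)^2}\to\det\big(\mathrm{Id}-(d-1)P\otimes P\big)^{-1/2}=\exp\Big(\sum_\ell\gamma_\ell\delta_\ell^2\Big)<\infty.
\]
\end{proposition}

\begin{lemma}\label{mixing}
The model on $\cS$ defined by $\mu$ satisfies the hypotheses of Proposition~\ref{moments}.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{pin} (assuming Proposition~\ref{moments} and Lemma~\ref{mixing})]
Use the model defined by $\mu$, and let $x$ be a consistent assignment of positive weight. The tail cones at a vertex $v$ have a common root color $\sigma(v)$. The tail cone of a clone $h$ of $v$ is composed of this root and the truncated head cones of the other clones of $v$. The head cone of $h$ is the tail cone of $\Gamma(h)$.

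By induction on the depth, the cones of $x$ are therefore the actual cones of $\sigma$. So $\sigma$ is a covering coloring, and it determines $x$. Since $\mu$ is uniform on balls, \eqref{cancel} gives $W(x)=e^{-n\Phi(k)}$.

We claim that
\begin{equation}\label{far}
\E[Z^2-Z_\delta^{(2)}]\le e^{-\Omega(n)}\qquad\text{for every }\delta>0.
\end{equation}
Consider processes $(\sigma,\tau)$ both of whose coordinates are distance colorings. Let $\mathcal K_\varepsilon$ be the closed set of those in which the state law of each coordinate is within $\varepsilon$ of $q$, while the joint law of the two states has $\chi^2$-divergence at least $\delta^2/d$ from $q\otimes q$. For fixed $\varepsilon>0$ and large $n$, every pair counted in~\eqref{far} has its process in $\mathcal K_\varepsilon$. By Proposition~\ref{opt}, $F<2\Phi(k)$ on $\bigcap_{\varepsilon>0}\mathcal K_\varepsilon$. By compactness, $\sup_{\mathcal K_\varepsilon}F<2\Phi(k)$ for some $\varepsilon>0$. Now Lemma~\ref{count} yields~\eqref{far}.

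Thus Theorem~\ref{ssc} applies to $Z$. A suitable $\ell_0$ exists because $\delta_\ell\to0$.

Fix $s_1,\ldots,s_m$, and let $Z'$ be the part of $Z$ in which $x_{h_i}=s_i$ for all $i$. Put $q_*=\prod_iq(s_i)$. Expand $(Z'-q_*Z)^2$ as a sum over pairs $(x,x')$ and average over the $h_i$. If $\|y(x,x')\|\le\delta\sqrt n$, the joint state frequencies are within $O(\delta)$ of $q\otimes q$, so the pair contributes $O(\delta)W(x)W(x')$. The other pairs are negligible by~\eqref{far}. As $\delta$ is arbitrary,
\[
\E(Z'-q_*Z)^2=o((\E Z)^2).
\]
By Markov's inequality and Theorem~\ref{ssc}, the probability that $Z'=0$ while $\Xi_1=\cdots=\Xi_{\ell_0}=0$ is $o(1)$. A union bound over the finitely many choices of states completes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{moments}}

We use Laplace's method on a lattice, cf.~\cite{GJR}. The determinant identity~\eqref{det} below is of the same type as the zeta function formula of Watanabe and Fukumizu~\cite{WF}.

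Split $\cH=\cH_+\oplus\cH_-$ into the eigenspaces of $R$ and write $\Lambda$ in block form. Let $\cB$ be the event that an assignment is balanced. On $\cB$ we have $y\in\cH_+$.

\begin{lemma}\label{clt}
Consider an aperiodic model and let the $x_v$ be independent with law $\alpha$. Then $\Lambda_{--}$ is positive definite. With $\Lambda_*=\Lambda_{++}-\Lambda_{+-}\Lambda_{--}^{-1}\Lambda_{-+}$ the following hold.
\begin{enumerate}
\item $\pr[\cB]\sim c\,n^{-\dim\cH_-/2}(\det\Lambda_{--})^{-1/2}$, where $c>0$ depends on $\alpha$ only through $q$.
\item Given $\cB$, $y$ converges in law to the centered Gaussian on $\cH_+$ with covariance $\Lambda_*$.
\item For every $\varepsilon>0$ there is $\delta>0$ such that
\[
\E[e^{\langle f,y\rangle}|\cB]\le O(1)\exp\big(\tfrac12\langle f,\Lambda_*f\rangle+\varepsilon\|f\|^2\big)
\]
uniformly over $f\in\cH_+$ with $\|f\|\le\delta\sqrt n$.
\end{enumerate}
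\end{lemma}
\begin{proof}
A small multiple of a null vector of $\Lambda_{--}$ would contradict aperiodicity. Let $\psi(\theta)=\E_\alpha\exp(\mathrm i\sum_j\theta(s_j))$. An assignment is balanced if and only if $\sum_sn_s\theta(s)=0$ for all $\theta\in\Theta$. Integrating against Haar measure, we get for $f\in\cH_+$
\[
\E[\mathbf 1_\cB e^{\mathrm i\langle f,y\rangle}]=\int_\Theta\psi\big(\theta+f/\sqrt{dn}\big)^n\,\mathrm d\theta.
\]
Outside small neighborhoods of the constants $0$ and $\pi$ the integrand is exponentially small. The two neighborhoods contribute equally because $dn$ is even.

Near $0$ substitute $\theta=f'/\sqrt{dn}$ with $f'\in\cH_-$. The integrand tends to $\exp(-\frac12\langle f+f',\Lambda(f+f')\rangle)$. It is dominated by $O(1)\exp(-c'\|f'\|^2)$ for some $c'>0$, since $\Lambda_{--}$ is positive definite. Completing the square, we see that the integral is
\[
(1+o(1))\,c\,n^{-\dim\cH_-/2}(\det\Lambda_{--})^{-1/2}\exp\big(-\tfrac12\langle f,\Lambda_*f\rangle\big).
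\]
This proves 1.\ and 2.

For 3., let $f'=-\Lambda_{--}^{-1}\Lambda_{-+}f$. As $\langle f',y\rangle=0$ on $\cB$, we have
\[
\E[\mathbf 1_\cB e^{\langle f,y\rangle}]=\E[e^{\langle f+f',y\rangle}]\cdot\tilde\pr[\cB],
\]
where under $\tilde\pr$ the $x_v$ are independent with an exponentially tilted law $\tilde\alpha$. By Taylor's formula the first factor is $\exp(\frac12\langle f,\Lambda_*f\rangle+O(\|f\|^3/\sqrt n))$. For small $\delta$ we have $\tilde\alpha\ge\alpha/2$, so the characteristic function of $\tilde\alpha$ satisfies $1-|\tilde\psi|^2\ge(1-|\psi|^2)/4$. Hence $\tilde\pr[\cB]\le\int_\Theta|\tilde\psi|^n=O(n^{-\dim\cH_-/2})$.
\end{proof}

\emph{The first moment.} We apply Stirling's formula in~\eqref{match} and expand the divergence of $(n_s/dn)_s$ from $q$ to second order. For balanced $x$ with bounded $\|y\|$ this gives
\begin{equation}\label{stirling}
\pr[x\text{ is consistent}]\prod_hq(x_h)^{-1/2}\sim c_n\exp(\|y\|^2/4).
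\end{equation}
Here $c_n$ is a constant times a power of $n$, and it depends on $\alpha$ only through $q$. For $\|y\|\le\delta\sqrt n$ with $\delta$ small, the left side is at most $O(c_n)\exp((\frac14+O(\delta))\|y\|^2)$. By Lemma~\ref{clt},
\[
\E Z\sim a_nG(\alpha),\qquad G(\alpha)=(\det\Lambda_{--})^{-1/2}\,\E\big[\mathbf 1_{\|\xi\|\le1}e^{\|\xi\|^2/4}\big]>0,
\]
where $\xi$ is a centered Gaussian with covariance $\Lambda_*$. The factor $a_n$ is of the same kind as $c_n$. In particular, $\E Z\ge n^{-O(1)}$.

\medskip\emph{The second moment.} The space of mean-zero functions of the square is the orthogonal sum
\[
(\cH\otimes1)\oplus(1\otimes\cH)\oplus(\cH\otimes\cH),
\]
and all our operators respect it. The first two components of $y(x,x')$ are $y(x)$ and $y(x')$. On the third summand the involution is $R'=R\otimes R$, and the covariance is $\Lambda'=\mathrm{Id}+K$ with $K=(d-1)M\otimes M$. Thus $R'K=(d-1)P\otimes P$. Taking a Schur complement, we find
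\begin{equation}\label{det}
\det(\mathrm{Id}-R'K)=\det\begin{pmatrix}2\,\mathrm{Id}-\Lambda'_{++}&-\Lambda'_{+-}\\ \Lambda'_{-+}&\Lambda'_{--}\end{pmatrix}=\det\Lambda'_{--}\cdot\det(2\,\mathrm{Id}-\Lambda'_*).
\end{equation}

Replace $K$ by $\vartheta K$ with $0\le\vartheta\le1$. The block $\Lambda'_{--}$ stays positive definite by convexity. The left side of~\eqref{det} never vanishes, because $R'K$ has spectral radius less than one. At $\vartheta=0$ we have $2\,\mathrm{Id}-\Lambda'_*=\mathrm{Id}$. By continuity, $2\,\mathrm{Id}-\Lambda_*'$ is positive definite at $\vartheta=1$ as well.

Let $y'$ be the third component of $y(x,x')$. Apply part~3 of Lemma~\ref{clt} to the square, and use Markov's inequality in a finite net of directions. This gives $\varepsilon>0$ such that, for small $\delta$,
\[
\pr[\|y'\|\ge r\,|\,\cB]\le O(1)\exp\big(-(\tfrac14+\varepsilon)r^2\big)\qquad(0\leq r\le\delta\sqrt n).
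\]
The other two components have norm at most one. So for small $\delta$ the factors~\eqref{stirling} are uniformly integrable over the range of $Z^{(2)}_\delta$, and we may pass to the Gaussian limit. In that limit the three components are independent. The third contributes $[\det\Lambda'_{--}\det(\mathrm{Id}-\Lambda'_*/2)]^{-1/2}$. By~\eqref{det},
\[
\E Z_\delta^{(2)}\sim a_n'\,G(\alpha)^2\det\big(\mathrm{Id}-(d-1)P\otimes P\big)^{-1/2},
\]
where $a_n'$ depends on $\alpha$ only through $q$.

To compare $a_n'$ with $a_n^2$, take the model $\alpha=q^{\otimes d}$. It satisfies our hypotheses with $P=0$. For every configuration, $W(x)$ is then the probability of $x$ when the edges receive independent states with law $q$. Hence $Z$ is deterministic, and $Z^2-Z^{(2)}_\delta$ is exponentially small by the Chernoff bound. It follows that $a_n'\sim a_n^2$. Finally,
\[
-\frac12\ln\det\big(\mathrm{Id}-(d-1)P\otimes P\big)=\sum_{\ell\ge1}\frac{(d-1)^\ell}{2\ell}(\operatorname{tr}P^\ell)^2.
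\]

\medskip\emph{Cycles.} Choose a pair $(\Gamma,x)$ with probability proportional to its contribution to $\E Z$. Condition~i.\ concerns the factorial moments of the cycle counts under this law. By~\eqref{stirling}, the law of $x$ has density at most $n^{O(1)}$ with respect to $\alpha^{\otimes n}$. So the empirical distribution of the $x_v$ tends to $\alpha$ in probability.

Given $x$, the configuration is a uniform consistent matching. A fixed number of disjoint pairs of clones with states $(u_i,\bar u_i)$ are all present with probability $(1+o(1))\prod_i(dnq(u_i))^{-1}$. Hence the conditional mean of $\Xi_\ell$ tends to
\[
\frac1{2\ell}\sum_{u_1,\ldots,u_\ell}\ \prod_{i=1}^\ell\frac{nd(d-1)\,\alpha(s_1=\bar u_{i-1},\,s_2=u_i)}{dn\,q(u_{i-1})}=\gamma_\ell(1+\operatorname{tr}P^\ell),
\]
where $u_0=u_\ell$. The term $1$ comes from the constant functions. In particular, $\delta_\ell\geq-1$.

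Collections of vertex-disjoint cycles contribute the product of these limits. Overlapping collections have more edges than vertices and contribute $O(1/n)$. The conditional moments are bounded uniformly in $x$, so we may average over $x$. This proves condition~i.\qed

\subsection{Proof of Lemma~\ref{mixing}}

Fix a directed edge $e$ of $\T$ and let $B$ be the $(2t-1)$-ball around it. The \emph{depth} of a vertex is its distance from the nearer endpoint of $e$. We order the vertices by depth.

\medskip\emph{Aperiodicity.} Suppose that $\theta\in\Theta$ and that $\sum_j\theta(s_j)$ is constant on the support of $\alpha$. Represent two states $s,s'\in\cS$ by colorings of $B$. Since $k>2b$, we can extend them greedily to two distance colorings of $\T$ that agree outside $B$.

For each of the two colorings, add up $\sum_j\theta(s_j)$ over the vertices of depth at most $2t$ on the tail side of $e$. The two totals are equal. The edges inside this set cancel, and each outgoing edge other than $e$ has the same state in both colorings. Hence $\theta(s)=\theta(s')$. So $\theta$ is constant, and $\theta(\bar s)=-\theta(s)$ forces the constant to be $0$ or $\pi$. For the square, apply the same extension to each coordinate.

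\medskip\emph{The spectral radius.} Whether distance colorings of the two sides of an edge fit together depends only on its two cones. So under $\mu$ the two sides are independent given the state of the edge. The states along a ray starting with $e$ therefore form a Markov chain, and its transition operator acts on $\cH$ as $P$.

Take any two distance colorings of $B$. Extend both according to $\mu$, one vertex at a time, and couple the two choices optimally at each step. The probability of a disagreement at $w$ is at most $1/(k-b)$ times the expected number of earlier disagreements within distance $t$ of $w$. We claim that it is at most $d^{(t-\mathrm{depth}(w))/2}$.

This is trivial for $w\in B$. For $w\notin B$, an earlier vertex within distance $t$ is reached by $i$ steps towards $e$ and $j\le i$ steps away from $e$, with $i+j\le t$. For given $i,j$ there are at most $d^j$ such vertices, and their depth is smaller by $i-j$. The induction step follows from
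\[
\sum_{i+j\le t}d^jd^{(i-j)/2}\le(t+1)^2d^{t/2}\le k-b.
\]
Consequently $P^\ell f(s)-P^\ell f(s')$ is at most a constant times $d^{-\ell/2}$, for all $f,s,s'$. The spectral radius of $P$ is thus at most $d^{-1/2}<(d-1)^{-1/2}$.\qed

\section{The lower bound}\label{Slower}

\emph{In this section $k=\lceil\kappa\rceil-1$, so that $\Phi(k)<0$.}

\medskip\noindent
We have to exclude colorings with arbitrary local statistics. The next proposition shows that none does better than $\mu$.

\begin{proposition}\label{first}
Every process $\lambda$ supported on distance colorings of $\T$ with $k$ colors satisfies $F(\lambda)\le\Phi(k)$.
\end{proposition}
\begin{proof}
Use Section~\ref{Sinfo} with $\nu=\mu$. Then $Q_0=1/k'$ and $F_t(\lambda)-\Phi(k)=-g_0-\Sum J$. Let $\pi$ be the law of $X_v$, and let $\pi_S$ be $\pi$ conditioned on the set $\Omega_S$ of colors not used on $S$. The colors on $S$ are distinct and each has law $\pi$. Hence $\E\pi(\Omega_S)=1-|S|\|\pi\|^2\le k'/k$. By Jensen's inequality,
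\[
\E D(p\|\pi_S)=g(u|S)-g_0+\E\ln\big(k\pi(\Omega_S)/k'\big)\le g(u|S)-g_0,
\]
and similarly for $p'$. So $\Sum Y\le4NA/d$ by Lemma~\ref{info}.

By~\eqref{JQ} and~\eqref{onecolor}, $J\ge-3Y/k$. Therefore $A-\Sum J\le12NA/(kd)\le A$. This means that $\Sum J\ge0$, whence $F(\lambda)\le F_t(\lambda)\le\Phi(k)$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{main}]
By Proposition~\ref{first} and compactness, there is $\varepsilon>0$ with the following property. Every $[k]$-valued process that is injective on a $t$-ball with probability at least $1-\varepsilon$ satisfies $F\le\Phi(k)/2<0$. By Lemma~\ref{count}, w.h.p.\ no labeling of $\Gamma$ has such a process.

On the other hand, w.h.p.\ only $o(n)$ vertices lie within distance $t$ of a cycle of length at most $t$. In that case the process of any distance coloring is injective on a $t$-ball with probability $1-o(1)$. Hence w.h.p.\ there is no distance coloring with $k$ colors.
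\end{proof}

\begin{proof}[Proof of Corollary~\ref{exact}]
By Theorem~\ref{main}, it suffices to show that $\kappa_t(d)$ is uniformly distributed modulo one. Boshernitzan~\cite{Bos} proved that $(f(d))_{d\in\mathbb N}$ has this property if $f$ belongs to a Hardy field, grows at most polynomially, and satisfies $|f(x)-p(x)|/\ln x\to\infty$ for every rational polynomial $p$.

Write the falling factorials in $\Phi$ in terms of the Gamma function. For real $d$, let $\kappa_t(d)$ be the supremum of the $x>b_t-1$ with $\Phi(x)<0$. The Gamma function on $(0,\infty)$ and the logarithm are definable in a common o-minimal structure~\cite{DS}, and hence so is $\kappa_t$. It is finite at all large integers, and therefore at all large reals. Thus it belongs to the Hardy field of that structure.

In a Hardy field all the limits in question exist, so they can be computed along the integers. There $\kappa_t(d)=(1+o_d(1))d^t/(2t\ln d)$, which implies both growth conditions.
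\end{proof}

\section{The strong chromatic index}\label{Sstrong}

\emph{In this section $L=\ln d$ and $\beta=2L-11\ln L$. The notation of Sections~\ref{Stree}--\ref{Slower} is no longer in force, and $C$ is an absolute constant.}

\subsection{Outline}

We split the graph into thin regular layers and give each layer its own colors. Nearly all constraints on a layer then come from the other layers, which are independent of it.

Write $d=\ell_1+\cdots+\ell_M$ with $dL^{-9}\le\ell_i\le2dL^{-9}$ and all $\ell_in$ even. Let $\Gamma_i$ be independent uniform configurations of degree $\ell_i$ on $V$. Their union is simple with probability bounded away from zero. Conditioned on this event, it is contiguous to $G(n,d)$~\cite[Corollary~4.17]{Wor}; that is, the same properties hold w.h.p.\ in both models.

Two edges \emph{conflict} if they share a vertex or are joined by an edge.

\begin{proposition}\label{layer}
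For each $i$, w.h.p.\ the following holds if $\Gamma_i$ is simple. All but $3L^{-2}\ell_in$ edges of $\Gamma_i$ can be colored with $\lceil d\ell_i/\beta\rceil$ colors so that no two edges of the same color conflict in $\bigcup_j\Gamma_j$.
\end{proposition}

We use the partition estimate of Coja-Oghlan, Efthymiou and Hetterich~\cite[Section~2.3]{CEH}. Fix a partition of $V$ into a bounded number of classes with proportions $\rho$. Consider a uniform regular configuration with $m$ clones. For any feasible $\nu$, the probability that $\nu_{ij}m$ clones of class $i$ are matched into class $j$, for all $i,j$, is
\begin{equation}\label{partition}
n^{O(1)}\exp\Big(-\frac m2D(\nu\|\rho\otimes\rho)\Big).
\end{equation}
Put $\phi(a,a_0)=a\ln(a/a_0)-a+a_0\ge0$, so that $D(p\|p')=\sum_i\phi(p_i,p'_i)$.

\begin{proof}[Proof of Theorem~\ref{strong} (assuming Proposition~\ref{layer})]
Let $a=2\lfloor nL/d\rfloor/n$. By~\eqref{partition}, the expected number of induced matchings on $an$ vertices is at most
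\[
n^{O(1)}\exp\Big(an\ln\frac ea-\frac{dn}2\phi(a/d,a^2)\Big)=\exp\Big(\frac{an}2\big(3-\ln(2L)\big)+o(n)\Big)=o(1).
\]
So w.h.p.\ every color class has at most $nL/d$ edges, which gives the lower bound.

By Proposition~\ref{layer}, w.h.p.\ we can color all but $3L^{-2}dn$ edges of $G(n,d)$ with $d^2/\beta+M$ colors. Moreover, w.h.p.\ the second eigenvalue of the adjacency matrix $A$ is at most $3\sqrt d$~\cite{Fri}. Let $E'$ be any set of uncolored edges and let $x$ be its degree vector. Then $\|x\|_1=2|E'|$ and $\|x\|^2\le2d|E'|$. The number of conflicting pairs in $E'$ is at most
\[
\|x\|^2+x^{\mathsf T}Ax\le(1+3\sqrt d)\|x\|^2+\frac dn\|x\|_1^2\le Cd^2L^{-2}|E'|.
\]
Hence the uncolored edges can be colored greedily with $Cd^2L^{-2}$ new colors. The total number of colors is at most $d^2/(2L-12\ln L)$.
\end{proof}

\subsection{Proof of Proposition~\ref{layer}}

Condition on $\Gamma_i$ being a given simple $\ell$-regular graph with edge set $E$, where $\ell=\ell_i$. Let $G'$ be the union of the other layers. Put
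\[
k=\lceil d\ell/\beta\rceil,\qquad p=\ell/k\le\beta/d,\qquad c=\ell^2/k\le\beta\ell/d\le4L^{-8}.
\]
Consider a map $\sigma:E\to[k]$. The \emph{pattern} of an edge lists, in a fixed order, its own color and the $\ell-1$ further colors at each endpoint. Call $\sigma$ \emph{typical} if
\begin{itemize}
\item the distribution of the patterns is within $n^{-1/3}$ of uniform in total variation, and
\item at most $3c|E|$ edges conflict within $\Gamma_i$ with an edge of the same color.
\end{itemize}
By Chebyshev's inequality, all but an $o(1)$ fraction of the maps are typical.

Let $P_v=P_v(\sigma)$ be the set of colors at $v$. Suppose that $\sigma$ is typical, $P$ is a set of at most $\ell$ colors and $v$ is uniform. Then $|P\cap P_v|$ is stochastically dominated by $\mathrm{Bin}(\ell,p)$, up to an error of $o(1)$. Define
\[
K(\sigma)=\sum_{uv\in G'}|P_u\cap P_v|,\qquad X=\min_{\sigma\text{ typical}}K(\sigma).
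\]
Following Frieze~\cite{Frieze}, we combine a weak second moment bound with concentration.

\begin{lemma}\label{weak}
We have $\pr[X=0]\ge\exp(-CL^{-7}\ell n)$.
\end{lemma}
\begin{proof}
Let $Z$ count the typical $\sigma$ with $K(\sigma)=0$. Fix a typical $\sigma$ and one of the other layers, with $m$ clones. Each clone has at most $(c+o(1))m$ forbidden partners. Exclude the forbidden pairs one at a time.

A matching that avoids the earlier pairs but contains the next one can be switched, with at least $(1-3c)m$ oriented edges, into a matching that avoids all of them. No matching arises twice in this way. So the next pair has conditional probability at most $1/((1-3c)m)$. Multiplying over all pairs and layers, we get
\begin{equation}\label{e1}
\pr[K(\sigma)=0]\ge\exp\big(-\tfrac12(d-\ell)n(c+Cc^2)\big).
\end{equation}

For typical $\sigma,\tau$ let $z_{ij}$ be the fraction of vertices $v$ with $i\in P_v(\sigma)$ and $j\in P_v(\tau)$. By the Bonferroni inequality, two independent uniform vertices share a color under $\sigma$ or under $\tau$ with probability at least $2c-Cc^2-\sum_{i,j}z_{ij}^2$. Apply~\eqref{partition} to the partition of $V$ according to $(P_v(\sigma),P_v(\tau))$. This gives
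\begin{equation}\label{e2}
\pr[K(\sigma)=K(\tau)=0]\le n^{O(1)}\exp\Big(-\tfrac12(d-\ell)n\Big(2c-Cc^2-\sum_{i,j}z_{ij}^2\Big)\Big).
\end{equation}

Fix $\sigma$, and choose a uniform edge of $\tau$-color $j$. Let $D_j$ be the divergence of the law of its $\sigma$-pattern from the uniform law. Let $Y_{ij}$ be the probability that a uniform endpoint $v$ of this edge has $i\in P_v(\sigma)$. Then $z_{ij}\le pY_{ij}+o(1)$, so
\begin{equation}\label{e3}
\frac{dn}2\sum_{i,j}z_{ij}^2\le\frac{|E|}k\sum_j\beta\sum_iY_{ij}^2+o(n).
\end{equation}
We claim that
\begin{equation}\label{e4}
\beta\sum_iY_{ij}^2\le D_j+100\beta c.
\end{equation}

Let $a_i$ be the probability that the chosen edge has $\sigma$-color $i$. Let $a'_i$ be half the expected number of adjacent edges with $\sigma$-color $i$. Then $Y_{ij}\le\min\{1,a_i+a'_i\}$. Divergence from a product law is superadditive over the coordinates and convex. Hence
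\[
D_j\ge\sum_i\big[\phi(a_i,1/k)+2\phi(a'_i,(\ell-1)/k)\big].
\]
The terms with $Y_{ij}<10p$ contribute at most $100\beta kp^2=100\beta c$ to the left side of~\eqref{e4}.

Suppose that $Y=Y_{ij}\geq10p$, and put $\theta=\beta Y+1$. The inequality $\phi(a,a_0)\ge\vartheta a-a_0e^\vartheta$, used with $\vartheta=\theta$ and $\vartheta=\theta/2$, shows that the $i$th bracket is at least
\[
\beta Y^2+\big(Y-e^{\theta}/k-2pe^{\theta/2}\big).
\]
The expression in parentheses is concave in $Y$. It is positive at $Y=10p$, because $\beta p=o_d(1)$. It is positive at $Y=1$, because $e^\beta/k\le2/L$ and $pe^{\beta/2}\le2L^{-4}$. This proves~\eqref{e4}.

There are $n^{O(1)}$ possible joint distributions of $\sigma$-patterns and $\tau$-colors. By the entropy bound for multinomial coefficients, each is realized by at most
\[
k^{|E|}\exp\Big(-\frac{|E|}k\sum_jD_j+o(n)\Big)
\]
typical maps $\tau$. Combining this with~\eqref{e1}--\eqref{e4}, we obtain
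\[
\E[Z^2]/(\E Z)^2\le\exp\big(Cdnc^2+C\beta c\ell n\big)\le\exp(CL^{-7}\ell n).
\]
The lemma follows from $\pr[Z>0]\ge(\E Z)^2/\E[Z^2]$.
\end{proof}

\begin{lemma}\label{conc}
We have $\pr[|X-\E X|\ge L^{-2}\ell n]\le2\exp(-L^{-6}\ell n/C)$.
\end{lemma}
\begin{proof}
Generate each layer of $G'$ by ordering its $m$ clones uniformly and pairing consecutive ones. Expose the positions one by one, and consider a step at which $r$ positions of the current layer remain. All expectations below are conditional on the past. Let $\Delta$ be the increment of the Doob martingale of $X$ at this step.

Swap the current position with a uniformly random remaining position, and let $X'$ be the new value of $X$. The swapped clones $h,h'$ are independent and uniform among the remaining ones. So $\E[X'-X\,|\,h,h']$ is the difference of two independent copies of $\Delta$.

Evaluate $K$ after the swap at a map $\sigma$ that was optimal before it. This gives $X'-X\le\zeta_1+\zeta_2$, where $\zeta_1,\zeta_2$ are the values of $|P_u\cap P_v|$ on the two new edges, or zero if nothing changes. Given the original ordering, each new edge has one fixed end, and its other end is uniform on a set of $r$ clones. By the binomial domination above, $\E[e^{2\zeta_j}-1]\le Ccm/r$.

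For $|\theta|\le1$, symmetrization and Jensen's inequality now give
\[
\E e^{\theta\Delta}\le1+2\,\E\big[\cosh(\theta(\zeta_1+\zeta_2))-1\big]\le1+\theta^2\sum_{j=1}^2\E[e^{2\zeta_j}-1]\le\exp(C\theta^2cm/r).
\]
We use this bound for $r\ge m/d^3$. For smaller $r$ we use $|\Delta|\le2\ell$, which gives $\E e^{\theta\Delta}\le\exp(2\theta^2\ell^2)$. Multiplying over all steps and layers, we get
\[
\E e^{\theta(X-\E X)}\le\exp\big(C\theta^2(dncL+n)\big)\le\exp(C\theta^2L^2\ell n).
\]
The lemma follows from Markov's inequality with $\theta=\pm L^{-4}/(2C)$.
\end{proof}

Lemmas~\ref{weak} and~\ref{conc} together force $\E X\le L^{-2}\ell n$. Hence $X\le2L^{-2}\ell n$ w.h.p. Take an optimal $\sigma$ and uncolor the at most $3c|E|$ edges that conflict within $\Gamma_i$ with an edge of the same color. Each color now appears at most once at each vertex. For every edge $uv$ of $G'$ and every color still present at both $u$ and $v$, uncolor the edge of that color at $u$. This uncolors at most $X$ further edges and removes all conflicts, which proves Proposition~\ref{layer}.\qed

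\end{document}
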